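# Limits of the Elliptic Beta Integral in Every Direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van de Bult and Rains showed that the elliptic beta integral of order $m$ has a basic hypergeometric limit as $p\to0$ in each direction belonging to a certain polytope. We treat all directions, for all $m$. The growth of the integral is given by an explicit convex, piecewise quadratic function of the direction, and for $m\ge1$ the polytope is exactly its zero set. In every rational direction we determine the correct rescaling, compute the limit along geometric progressions, and prove that it does not vanish.

*Key words:* elliptic hypergeometric functions; basic hypergeometric functions; asymptotics

## 1 Introduction

Elliptic hypergeometric functions degenerate to basic hypergeometric functions when one of their two nomes tends to zero. The outcome depends on how the other parameters move with this nome, and one would like to know all possible outcomes.

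We study this question for the higher-order version of Spiridonov's elliptic beta integral [7],
$$E^m(t)=\prod_{0\le r<s\le 2m+5}(t_rt_s;p,q)\;\frac{(p;p)(q;q)}2\int_{\mathcal C}\frac{\prod_{r=0}^{2m+5}\Gamma(t_rz^{\pm1})}{\Gamma(z^{\pm2})}\frac{dz}{2\pi iz},\qquad \prod_rt_r=(pq)^{m+1}.$$
A *direction* is a vector $\alpha\in\mathbb R^{2m+6}$ with $\sum_r\alpha_r=m+1$. Let $P^{(m)}$ be the convex hull of the permutations of $(1^{m+1},0^{m+5})$ and of $((-\frac12)^2,(\frac12)^{2m+4})$, where exponents denote repetition. The main theorem of van de Bult and Rains [2] states that $E^m(u\cdot p^\alpha)$ has a limit as $p\to0$ for each $\alpha\in P^{(m)}$, and that this limit depends only on the face containing $\alpha$. In [2, Section 9] they found some further limits by rescaling and letting $p$ run through a geometric progression, and left open in which directions this is possible.

Further bilateral limits appear in [3]. The closest earlier work is van de Bult's [1]. It gives the size of the integrand, and conditions for taking a limit under the integral or in a sum of residues, for all $m$. The combinatorial analysis of these limits is carried out there for $m=0$, where the integral is an explicit product. A treatment of $m=1$ is announced, which we have not found in the literature, and it is stated that no feasible method is known for higher $m$. The main obstacle is that the integral can be much smaller than its integrand and its residues.

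To state our results, put
$$f(c)=\tfrac12\sum_{j\ge0}\min(c+j,0)^2,\qquad g(c)=f(1-c)-f(c),$$
$$\Phi(\zeta)=2\zeta^2+\sum_r\bigl(g(\alpha_r+\zeta)+g(\alpha_r-\zeta)\bigr),\qquad \sigma_\pm(\zeta)=\sum_r\lfloor\alpha_r\pm\zeta\rfloor,$$
$$\hat a=\max\{\zeta:\sigma_-(\zeta)\ge-3\},\qquad \beta=\min\{\zeta:\sigma_+(\zeta)\ge m\},\qquad \hat b=\min\bigl(\beta,-\min_r\alpha_r\bigr).$$
Let $a$ and $b$ be the points of $[0,\frac12]$ nearest to $\hat a$ and $\hat b$, and define
$$Q(\alpha)=\sum_{r<s}f(\alpha_r+\alpha_s)+\Phi^*,\qquad \Phi^*=\begin{cases}\max_{[a,b]}\Phi&\text{if }a\le b,\\ \min_{[b,a]}\Phi&\text{if }b\le a.\end{cases}$$
This is a continuous function of $\alpha$. We parametrize geometric progressions by
$$p=xq^N,\qquad t_r=u_rq^{N\alpha_r},\qquad (u,x)\in\mathcal T=\Bigl\{(u,x)\in(\mathbb C^*)^{2m+7}:\prod_ru_r=(xq)^{m+1}\Bigr\}.\tag{1.1}$$

**Theorem 1.1.** *Let $m\ge0$ and let $\alpha$ be any rational direction. There are monomials $M_1,\dots,M_d$ in $u,x,q$, with rational exponents and pairwise non-proportional on $\mathcal T$, with the following property. On each nonempty region $U_i=\{|M_i|>|M_j|\text{ for all }j\ne i\}$, the limit*
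$$B_i(u,x)=\lim_{N\to\infty}q^{N^2Q(\alpha)}M_i^{-N}E^m(t),$$
*taken over the multiples of a suitable integer, exists locally uniformly and is not identically zero. Both $M_i$ and $B_i$ are given explicitly in (5.7). For $\alpha$ outside a locally finite union of hypersurfaces we have $d=1$, so that $U_1=\mathcal T$.*

The union of the $U_i$ is dense in $\mathcal T$. Each $B_i$ is built from at most one basic hypergeometric integral and finitely many basic hypergeometric series, with theta function coefficients.

**Theorem 1.2.** *For any real direction $\alpha$, let $\mathcal M_\alpha(\rho)$ be the maximum of $|E^m(t)|$ over $|p|=\rho$, $|t_r|=\rho^{\alpha_r}|q|^{(m+1)/(2m+6)}$. Then*
$$\log\mathcal M_\alpha(\rho)=\bigl(Q(\alpha)+o(1)\bigr)\frac{(\log\rho)^2}{\log(1/|q|)}\qquad(\rho\to0),$$
*and $Q$ is convex.*

**Theorem 1.3.** *For $m\ge1$ we have $Q=0$ on $P^{(m)}$ and $Q>0$ elsewhere. Thus for $\alpha\notin P^{(m)}$ the function $E^m(u\cdot p^\alpha)$ has no locally uniform limit as $p\to0$, even after multiplication by a power of $p$.*

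**Remark 1.4.** Theorem 1.3 fails for $m=0$, by [2, Section 8]. One also cannot always take $d=1$ in Theorem 1.1. For $m=1$ and $\alpha=\frac1{10}(-1,-1,12,2,2,2,2,2)$, formula (5.7) gives two monomials with ratio $(u_0/u_1)^{1/5}$. Hence no single monomial yields a nonzero limit on all of $\mathcal T$.

We borrow several ideas. The function $g$ and the factorization (5.1) are from [1]. Breaking the symmetry of the integrand with an elliptic function is due to Rains [4, Section 5] and is used in [1, 2]. Iterated limits are from [2], and encoding contours by elliptic functions is in the spirit of [9]. What we add is a symmetry breaking function adapted to an arbitrary direction, and a proof that it removes all cancellation.

Section 2 fixes notation and Section 3 studies $\Phi$. In Section 4 we fold the contour, and in Section 5 we take the limits. Section 6 shows that they are nonzero. Theorems 1.2 and 1.3 are proved in Section 7.

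## 2 Notation

We fix $q$ with $0<|q|<1$, together with a logarithm of $q$, and put $h=-\log|q|$. As usual
$$(y;q)=\prod_{j\ge0}(1-yq^j),\quad \theta(y;q)=(y;q)(q/y;q),\quad (y;p,q)=\prod_{i\ge0}(p^iy;q),\quad \Gamma(y)=\frac{(pq/y;p,q)}{(y;p,q)},$$
and $\pm$ in an argument indicates a product. We write $\theta(y)$ for $\theta(y;q)$. For $n<0$, $\prod_{i=1}^n$ means $1/\prod_{i=n+1}^0$. We have
$$\theta(q^jy)=(-y)^{-j}q^{-\binom j2}\theta(y),\qquad [y]_n:=\frac{\Gamma(y)}{\Gamma(p^{-n}y)}=\prod_{i=1}^n\theta(p^{-i}y).\tag{2.1}$$
*Elliptic* means meromorphic on $\mathbb C^*$ and invariant under $z\to qz$. Integrals are taken against $dz/2\pi iz$, and $\operatorname{Res}_wF$ is the residue of $F\,dz/z$ at $w$.

The contour $\mathcal C$ encloses the *inner* poles $t_rp^iq^j$ ($i,j\ge0$) and excludes their inverses, the *outer* poles. The function $E^m$ is holomorphic in $(t,p)$ (see [5, Lemma 10.4] and [2, Section 3]), and it is not identically zero.

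Let $\mathcal T^\circ$ be the complement in $\mathcal T$ of the proper hypersurfaces $x^iu_r^{\pm1}u_s^{\pm1}\in q^{\mathbb Z}$. Here $r=s$ is allowed, and $|i|$ is at most a large bound depending on $\alpha$. We work locally uniformly on $\mathcal T^\circ$, where all relevant poles are simple. By the maximum principle, locally uniform bounds and limits of holomorphic functions extend across the removed hypersurfaces.

## 3 The function $\Phi$

Let $\kappa_r$ be the distance from $\alpha_r$ to $\mathbb Z$. We call these numbers the *kinks*, and put $S(\zeta)=\{r:\kappa_r<\zeta\}$. The function $g$ is $C^1$, vanishes on $[0,1]$, and satisfies $g''(c)=\lfloor c\rfloor$ for $c\notin\mathbb Z$. So for $0<\zeta<\frac12$ not a kink,
$$\Phi''=4+\sigma_++\sigma_-,\qquad \frac{\partial\Phi'}{\partial\alpha_r}=\lfloor\alpha_r+\zeta\rfloor-\lfloor\alpha_r-\zeta\rfloor=1_{r\in S(\zeta)}.\tag{3.1}$$
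In particular, each $r$ changes $\Phi''$ by $\pm1$ at $\kappa_r$. The function $\Phi$ is even, and $\Phi''$ is $1$-periodic with mean zero. Hence $\Phi'(0)=\Phi'(\frac12)=0$.

**Lemma 3.1.** (i) *On $(b,a)$ we have $\Phi''\ge1$.* (ii) *On $(a,b)$ we have $\Phi''\le-4$ wherever $S(\zeta)$ is empty or contains all indices.*

*Proof.* On $(b,a)$ we have $\sigma_-\ge-3$ and $\sigma_+\ge0$. On $(a,b)$ we have $\sigma_-\le-4$ and $\sigma_+\le m-1$. Now use (3.1) and $\sigma_+-\sigma_-=|S(\zeta)|$. ∎

Fix integer vectors $n^0$ and $n^1$ with
$$n^0_r\le\alpha_r-\hat a,\quad\sum_rn_r^0=-3,\qquad n^1_r\le\alpha_r+\beta,\quad \sum_rn^1_r=m.$$
By the definitions of $\hat a$ and $\beta$, each of these two systems of inequalities has at least one equality.

**Definition 3.2.** If $a<b$, a *peak* is a local maximum of $\Phi|_{[a,b]}$, other than a non-kink with $\Phi''=0$. If $b\le a$, the only peak is the point where $\Phi|_{[b,a]}$ is minimal. A peak with $\Phi'(\zeta)=0$ is a *site*. A peak with $\Phi'(\zeta)\neq0$ gives one site $(\zeta,r)$, with an associated point $w$, for each $r$ as follows:

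- if $\Phi'(\zeta)<0$, so that $\zeta=\hat a$: each $r$ with $\alpha_r-\zeta=n_r^0$, and $w=x^{-n^0_r}u_r$;
- if $\Phi'(\zeta)>0$ and $\zeta=-\min\alpha$: each $r$ with $\alpha_r=-\zeta$, and $w=1/u_r$;
- if $\Phi'(\zeta)>0$ and $\zeta=\beta<-\min\alpha$: each $r$ with $\alpha_r+\zeta=n^1_r$, and $w=x^{n^1_r}/u_r$.

In all three cases $\kappa_r=\zeta$. A site is *dominant* if $\Phi(\zeta)=\Phi^*$.

**Lemma 3.3.** *The vectors $\nabla_\alpha\Phi(\zeta)-|\Phi'(\zeta)|e_r$ attached to different sites are different modulo $(1,\dots,1)$. (The second term is absent if $\Phi'(\zeta)=0$.)*

*Proof.* This is clear for two sites at the same peak. For peaks $\zeta<\zeta'$, let $\Delta$ be the second vector minus the first. By (3.1), the gradients contribute $\int_\zeta^{\zeta'}1_{k\in S(y)}\,dy\in[0,\zeta'-\zeta]$ to $\Delta_k$.

If the first site is $(a,r)$, then $\Delta_r>\zeta'-\zeta\ge\Delta_k$ for $k\ne r$. If the second site is $(b,r)$, then $\Delta_r<0\le\Delta_k$ for $k\neq r$. Otherwise $\Phi'(\zeta)=\Phi'(\zeta')=0$. If $\Delta_k$ were then independent of $k$, the set $S(y)$ would be empty or full throughout $(\zeta,\zeta')$. Lemma 3.1(ii) would give $\Phi'(\zeta')<\Phi'(\zeta)$, a contradiction. ∎

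Call $\alpha$ *general* if its kinks are distinct and lie in $(0,\frac12)$, no peak is a kink with $\Phi'=0$, and $\Phi$ takes different values at different peaks. A general direction has exactly one dominant site.

**Lemma 3.4.** *All directions outside a locally finite union of hyperplanes and quadrics are general.*

*Proof.* Suppose the kinks are distinct and lie in $(0,\frac12)$. By (3.1), $\Phi'(\kappa_r)$ is locally a non-constant affine function of $\alpha$, except possibly when $\kappa_r$ is the first or the last kink. For these two it vanishes only if $\Phi''(0)=0$, respectively $\Phi''(\frac12)=0$.

In the first case $\sigma_\pm(0)=-2$. Just after $\kappa_r$ we then have $\sigma_-\ge-3$ and $\sigma_+\le-1$, so $a,b>\kappa_r$. In the second case $\sigma_+(\frac12)=m+1$ and $\sigma_-(\frac12)=-m-5$, and in the same way $a,b<\kappa_r$. So in neither case is $\kappa_r$ a peak.

Off the resulting hyperplanes the peaks are locally affine in $\alpha$. The value of $\Phi$ at a peak is then quadratic in $\alpha$, and its gradient is the vector of Lemma 3.3. Two such values therefore agree only on a quadric or a hyperplane. ∎

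## 4 Folding the contour

Write
$$I(z)=\frac{\prod_r\Gamma(t_rz^{\pm1})}{\Gamma(z^{\pm2})}=\theta(z^2)\,\theta(z^{-2};p)\prod_r\Gamma(t_rz^{\pm1}),\qquad \mathcal I=\frac12\int_{\mathcal C}I,$$
and $R_l(z)=I(p^lz)/I(z)$. Then
$$R_1(z)=\frac{\theta(p^2z^2)}{p^3z^4\,\theta(z^2)}\prod_r\frac{\theta(t_rz)}{\theta(t_r/pz)}.\tag{4.1}$$
By (2.1), $R_1$ is elliptic. It is also unchanged when the $t_r$ and $p$ are multiplied by powers of $q$ that preserve the balancing condition (total ellipticity, cf. [8]). Hence every $R_l$ is an elliptic function depending on $(u,x)$ but not on $N$.

The *level* of $z$ is $\lambda(z)=\log|z|/\log|p|$, and $\oint_\delta$ denotes integration over the circle of level $\delta$. Circles are tacitly indented around poles, by an amount independent of $N$. At levels $0$ and $\frac12$ the indentations respect $z\to1/z$ and $z\to p/z$ respectively.

Define
$$\chi_w=\sum_{l=-i}^{-1}R_l\quad(w\in p^it_rq^{\mathbb Z},\ i\ge1),\qquad \chi_w=-\sum_{l=0}^iR_l\quad(w^{-1}\in p^it_rq^{\mathbb Z},\ i\ge0),$$
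and $\chi_w=0$ for other $w$. Put $\varrho(w)=\operatorname{Res}_w\chi_wI$.

Move $\mathcal C$ to the unit circle. By the symmetry $z\to1/z$, the residues picked up contribute to $\mathcal I$ minus the sum of the residues at the outer poles of positive level. Write an outer pole of level in $(l,l+\frac12)$ as $p^lw$. Write one of level in $(l+\frac12,l+1)$ as the inverse of the inner pole $p^{-l-1}w$. This gives
$$\mathcal I=\frac12\oint_0I+\sum_{0<\lambda(w)<1/2}\varrho(w).\tag{4.2}$$

A *model* is a pair of integer vectors $n^\pm$ with $n^+_r-n^-_r\in\{0,1\}$. Put
$$S=\{r:n_r^+\ne n_r^-\},\qquad D=4+\sum_r(n_r^++n_r^-).$$
The model is *symmetric of type* $\tau\in\{0,1\}$ if $n_r^+-n_r^-=\tau$ for all $r$. For other models we put $\tau=0$. Define
$$\Psi_0=z^{-1-2\tau}\theta(z^2)\prod_r[t_rz]_{n_r^+}[t_r/z]_{n_r^-},\qquad\Psi_l=R_l\Psi_0,$$
$$H=\frac I{\Psi_0}=z^{1+2\tau}\theta(z^{-2};p)\prod_r\Gamma(p^{-n_r^+}t_rz)\,\Gamma(p^{-n_r^-}t_r/z).$$
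Thus $I(p^lz)=\Psi_l(z)H(z)$. The $\Psi_l$ are quotients of theta functions, so they make sense for every $p\neq0$. They share the multiplier $\Psi_l(qz)/\Psi_l(z)$, which is $z^{-D}\prod_{r\in S}t_r^{-1}$ times a signed monomial in $p$ and $q$.

Modulo $q^{\mathbb Z}$, the function $\Psi_l$ has inner poles at $z=p^it_r$ for $-l\le i<-n_r^-$, and outer poles at $z^{-1}=p^it_r$ for $l\le i<-n_r^+$. Let $\Psi_l^{\rm in}$ and $\Psi_l^{\rm out}$ be the corresponding polar parts, and let
$$G=\sum_{l\ge0}\Psi_l^{\rm out}-\sum_{l<0}\Psi_l^{\rm in}.$$
This is a finite sum, and
$$\varrho(w)=-\operatorname{Res}_wGH\quad\text{wherever $H$ is regular.}\tag{4.3}$$
For holomorphic $\vartheta$ with $\vartheta\Psi_0$ elliptic, define
$$\langle\vartheta\rangle=\sum_l\sum_{w\bmod q^{\mathbb Z}}\operatorname{Res}_w\vartheta\Psi_l^{\rm in}=-\sum_{w\bmod q^{\mathbb Z}}\operatorname{Res}_w\vartheta G.$$
The two expressions agree because the residues of an elliptic function sum to zero.

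For a symmetric model let $\iota z=p^\tau/z$. Then (2.1) shows that the multiplier is $(qz^2/p^\tau)^{-D/2}$, and that $H(\iota z)=-H(z)$. Hence $\Psi_l(\iota z)=-\Psi_{-l-\tau}(z)$. Since $\iota$ exchanges inner and outer poles,
$$G(z)-G(\iota z)=(1-\tau)\cdot(\text{polar part of }\Psi_0).\tag{4.4}$$

**Lemma 4.1.** *For a symmetric model with $D=-2$ there is a unique elliptic function $\varphi$ such that $\psi=\varphi\Psi_0$ has polar part $G$. It does not depend on $N$, and*
$$\psi(z)-\psi(\iota z)=(1-\tau)\Psi_0(z).\tag{4.5}$$

*Proof.* By Serre duality on $\mathbb C^*/q^{\mathbb Z}$, the function $\psi$ exists if and only if $\langle\vartheta\rangle=0$ for all $\vartheta$. The space of these $\vartheta$ is spanned by the $\iota$-invariant functions $\theta(y/z)\theta(y/\iota z)$. As $\iota$ changes the sign of $dz/z$, equation (4.4) gives
$$2\sum_w\operatorname{Res}_w\vartheta G=(1-\tau)\sum_w\operatorname{Res}_w\vartheta\Psi_0=0.$$
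Uniqueness holds because $D<0$, and (4.5) follows from uniqueness and (4.4). The conditions on $\varphi$ involve only the $R_l$ and the divisor of $\Psi_0$, which do not depend on $N$. ∎

We now choose two elliptic functions.

- If $\hat a>0$, let $\varphi_0$ be the function of Lemma 4.1 for $n^\pm=n^0$. Otherwise let $\varphi_0=\frac12$.
- If $\beta<\min(\frac12,-\min\alpha)$, let $\varphi_1$ be the function of Lemma 4.1 for $n^+=n^1$, $n^-=n^1-(1,\dots,1)$. Otherwise let $\varphi_1=0$.

Put $\varrho_\tau(w)=\operatorname{Res}_w(\chi_w+\varphi_\tau)I$.

**Proposition 4.2.** *For $0\le\delta\le\delta'\le\frac12$ we have*
$$\mathcal I=\oint_\delta\varphi_0I-\oint_{\delta'}\varphi_1I+\sum_{0<\lambda(w)<\delta}\varrho_0(w)+\sum_{\delta<\lambda(w)<\delta'}\varrho(w)+\sum_{\delta'<\lambda(w)<1/2}\varrho_1(w).\tag{4.6}$$
*In these sums, $\varrho_0(w)=0$ unless $\lambda(w)\ge\hat a-O(1/N)$, and $\varrho_1(w)=0$ unless $\lambda(w)\le\hat b+O(1/N)$.*

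*Proof.* By (4.5) we have $\varphi_0(z)+\varphi_0(1/z)=1$, and $\varphi_1I$ is odd under $z\to p/z$. Hence $\oint_0\varphi_0I=\frac12\oint_0I$ and $\oint_{1/2}\varphi_1I=0$. So (4.6) with $(\delta,\delta')=(0,\frac12)$ is (4.2), and the general case follows from Cauchy's theorem.

If $\varphi_\tau$ comes from Lemma 4.1, then (4.3) shows that $\varrho_\tau$ is supported at the poles of $H$. Up to $O(1/N)$, these have levels outside $(-\hat a,\hat a)$ for $\tau=0$, and outside $(\beta,1-\beta)$ for $\tau=1$. In the remaining cases the claim is vacuous, unless $\hat b=-\min\alpha<\frac12$. There it holds because the poles of $I$ lying on the wrong side of the unit circle have $|\lambda|\le-\min\alpha+O(1/N)$. ∎

## 5 Limits to basic hypergeometric functions

Let $\alpha$ be rational. Take $N$ divisible enough that $N$, the $N\alpha_r$, $Na$, $Nb$ and $N\zeta$, for all peaks $\zeta$, are even integers. For $k\in\{f,g\}$ put
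$$\mu_k(c;y)=(q^{1/2}/y)^{k'(c)}x^{ck'(c)-2k(c)}.$$
For $Nc\in\mathbb Z$, equation (2.1) gives
$$\Gamma(yq^{Nc})=\pm q^{-N^2g(c)}\mu_g(c;y)^N\;\Gamma\bigl(x^{-\lfloor c\rfloor}yq^{N(c-\lfloor c\rfloor)}\bigr)\prod_{i=1}^{\lfloor c\rfloor}\theta(x^{-i}y),\tag{5.1}$$
with the plus sign if $Nc$ is even. The gamma function on the right is uniformly bounded away from its poles. For fixed $c$, its product with the theta functions tends to
$$\gamma(c;y)=(x^{-c}y;q)^{-1_{\{c\in\mathbb Z\}}}\prod_{i=1}^{\lfloor c\rfloor}\theta(x^{-i}y).$$
In the same way, for fixed $c$ with $Nc$ even,
$$(yq^{Nc};p,q)=q^{-N^2f(c)}\mu_f(c;y)^N\bigl(\pi(c;y)+o(1)\bigr),\qquad\pi(c;y)=(x^{-c}y;q)^{1_{\{c\in\mathbb Z_{\le0}\}}}\prod_{0\le i<-c}\theta(x^iy).\tag{5.2}$$
Using $\theta(z^{-2};p)=-z^{-2}\theta(z^2;p)$, we obtain for fixed $\zeta\in[0,\frac12]$ with $N\zeta$ even
$$I(q^{N\zeta}\xi)=q^{-N^2\Phi(\zeta)}L_\zeta^N\,\xi^{-N\Phi'(\zeta)}\bigl(I_\zeta(\xi)+o(1)\bigr),\tag{5.3}$$
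where
$$L_\zeta=q^{-\zeta}\prod_r\mu_g(\alpha_r+\zeta;u_r)\,\mu_g(\alpha_r-\zeta;u_r),$$
$$I_\zeta(\xi)=-\xi^{-2}\theta(\xi^2)(1-\xi^2)^{1_{\{\zeta=0\}}}(1-x/\xi^2)^{1_{\{\zeta=1/2\}}}\prod_r\gamma(\alpha_r+\zeta;u_r\xi)\,\gamma(\alpha_r-\zeta;u_r/\xi).$$
Moreover, uniformly for $\zeta\in\frac1N\mathbb Z\cap[0,\frac12]$ and for $\xi$ in a compact set away from the poles,
$$|I(q^{N\zeta}\xi)|\le C\,\bigl|q^{-N^2\Phi(\zeta)}L_\zeta^N\,\xi^{-N\Phi'(\zeta)}\bigr|.\tag{5.4}$$
The same bound holds for $\varphi_\tau I$ and $\chi_wI$, and for their residues, because the poles are simple. The exponents in $L_\zeta$ are continuous in $\zeta$ and affine between kinks. Hence $\log|L_\zeta^N\xi^{-N\Phi'(\zeta)}|$ changes by $O(1)$ when $\zeta$ changes by $1/N$.

In (4.6) we take $(\delta,\delta')=(a,b)$ if $a\le b$, and we take both equal to the peak if $b<a$. To each site we attach the part of (4.6) near it, with $I$ replaced by $I_\zeta$. Explicitly, if $\Phi'(\zeta)=0$ we put
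$$J=\int_{|\xi|=|x|^\zeta}\bigl(1_{\{\delta=\zeta\}}\varphi_0-1_{\{\delta'=\zeta\}}\varphi_1\bigr)I_\zeta+\sum_w\operatorname{Res}_w\tilde\chi_wI_\zeta.\tag{5.5}$$
Here $\tilde\chi_w=\chi_w+\varphi_0$ if $\delta=\zeta$ and $|w|>|x|^\zeta$, and $\tilde\chi_w=\chi_w+\varphi_1$ if $\delta'=\zeta$ and $|w|<|x|^\zeta$. Otherwise $\tilde\chi_w=\chi_w$. The sum is restricted to $|w|<1$ if $\zeta=0$, and to $|w|>|x|^{1/2}$ if $\zeta=\frac12$. Only finitely many classes $wq^{\mathbb Z}$ contribute, and each gives a unilateral or bilateral basic hypergeometric series.

For a site $(\zeta,r)$ with point $w$ we put
$$J=\operatorname{Res}_w(\chi_w+\varphi_\tau)I_\zeta,\qquad\tau=0\text{ if }\Phi'(\zeta)<0,\quad\tau=1\text{ if }\Phi'(\zeta)>0.\tag{5.6}$$
The data of Theorem 1.1 are indexed by the dominant sites:
$$M=w^{-\Phi'(\zeta)}L_\zeta\prod_{r<s}\mu_f(\alpha_r+\alpha_s;u_ru_s),\qquad B=(q;q)\,J\prod_{r<s}\pi(\alpha_r+\alpha_s;u_ru_s).\tag{5.7}$$
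The factor $w^{-\Phi'(\zeta)}$ is omitted when $\Phi'(\zeta)=0$. Up to a summand common to all sites, the exponent of $u$ in $M$ is minus the vector of Lemma 3.3. So these monomials are pairwise non-proportional.

**Proposition 5.1.** *On $U_i$ we have $q^{N^2Q}M_i^{-N}E^m(t)\to B_i$ locally uniformly. On compact subsets of $\mathcal T$ we have $\log|E^m(t)|\le hN^2Q+O(N)$.*

*Proof.* The prefactor of $E^m$ is handled by (5.2), so we consider $\mathcal I$. With our choice of $\delta$ and $\delta'$, the expression (4.6) has $O(N)$ nonzero terms. Each lies within $O(1/N)$ of a level at which $\Phi\le\Phi^*$. So (5.4) gives the upper bound. It also shows that terms at a fixed distance from the set $\{\Phi=\Phi^*\}$ are smaller by a factor $e^{-cN^2}$ with $c>0$.

Let $\zeta$ be a dominant peak with $\Phi'(\zeta)=0$, and divide by $q^{-N^2\Phi^*}L_\zeta^N$. By (5.3), each term a bounded number of $q$-steps from $\zeta$ tends to the corresponding term of (5.5). It remains to bound the tails.

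- On a side of $\zeta$ where $\Phi''<0$, the term $j$ steps away is $O(e^{-hj^2/2+Cj})$.
- On a side where $\Phi''=0$, the function $\Phi$ is constant up to the next kink $\zeta'$, which is again a dominant peak. The bound (5.4) is then a geometric progression from $|L_\zeta|^N$ to $|L_{\zeta'}|^N$.

So on the region belonging to $\zeta$, dominated convergence gives the limit $J$. On any other region $U_i$ these terms are negligible compared with those of site $i$.

Now let $\zeta=\hat a$ be a dominant peak with $\Phi'(\zeta)<0$. Increase $\delta$ to $\zeta+\delta_0$, with $\delta_0$ small and fixed, and increase $\delta'$ too if necessary. The integrals at the new level are negligible. The sum of the $\varrho_0$ runs over the poles $q^{N\zeta+j}w$, $j\ge0$, of $H$, where $w$ ranges over the points of the sites $(\zeta,r)$. By (5.3) and (5.4), the term $j=0$ is $q^{-N^2\Phi^*}(L_\zeta w^{-\Phi'(\zeta)})^N(J+o(1))$, and relative to this monomial the others are $O(e^{-cNj})$. The case $\Phi'(\zeta)>0$ is the same, with $\delta'$ decreased to $\zeta-\delta_0$. ∎

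## 6 The limits do not vanish

The factors $\pi$ in (5.7) have no zeros on $\mathcal T^\circ$. The function $J$ is holomorphic on its domain of convergence. This is the subset of $\mathcal T^\circ$ cut out by at most two inequalities $|\text{monomial}|<1$, so it is connected, and it contains $U_i\cap\mathcal T^\circ$. It therefore suffices to prove $J\not\equiv0$.

In Lemmas 6.1–6.3 the theta quotients of Section 4 are evaluated at $(u,x)$. To keep the formulas of that section, we write $(t,p,z)$ for $(u,x,\xi)$.

**Lemma 6.1.** *Consider a model with $D<0$ and with $n_k^+<0$ for some $k$. Let $\vartheta\ne0$ be holomorphic with $\vartheta\Psi_0$ elliptic, and let it depend on the parameters holomorphically and only through $p$ and $\prod_{k\in S}t_k$. Suppose either that $2\le|S|\le2m+4$, or that the model is symmetric and $\vartheta(\iota z)=-\vartheta(z)$. Then $\langle\vartheta\rangle\not\equiv0$.*

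*Proof.* We show that $\langle\vartheta\rangle$ has a pole. Choose $r\ne s$ maximizing $\nu=-2-n_r^--n_s^+$. Then $\nu\ge0$. Indeed, suppose $n_k^+=-j<0$ and $n_i^-\ge j-1$ for all $i\ne k$. Then $D\ge3+(4m+10)(j-1)-2j>0$, a contradiction.

Let $Y$ be the hypersurface $p^\nu t_rt_s=1$. On $Y$ the variables $p$ and $t_r$ are free, and the $2m+4$ variables $t_k$ with $k\ne r,s$ are subject to one product relation.

For each of the $\nu+1$ integers $l$ with $n_r^-<l<-n_s^+$, the inner pole $w=p^{-n_r^--1}t_r$ of $\Psi_l$ meets the outer pole $p^{n_s^++1}/t_s$ along $Y$. Define on $Y$
$$Z=\lim\,(p^\nu t_rt_s-1)\sum_l\operatorname{Res}_w\Psi_l .$$
The terms of this sum are nonzero, and consecutive terms have ratio $R_1(p^lw)$. Let $l_1$ be the last value of $l$, and fix $k\ne r,s$. If $\nu>0$, then by (4.1) the ratio of the last term to the first has the factor $\theta(p^{-l_1}t_k/w)$ in its denominator. No other factor cancels the resulting pole, and no other term has it. Hence
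$$Z\not\equiv0.\tag{6.1}$$

By the maximality of $\nu$, the only other collision at a generic point of $Y$ is the one with $r$ and $s$ interchanged. It occurs exactly when $r$ and $s$ are both in $S$ or both outside $S$.

*Exactly one of $r,s$ lies in $S$.* The residue of $\langle\vartheta\rangle$ along $Y$ is $Z\vartheta(w)$. The set $S\setminus\{r,s\}$ is a nonempty proper subset of the remaining indices. So $p$, $w$ and $\prod_St_k$ are independent on $Y$, and $\vartheta(w)\not\equiv0$.

*Both lie outside $S$, or both lie in $S$.* Put $\tau=0$ in the first case and $\tau=1$ in the second. Write $\Psi_l=X\Psi_l^{\rm sym}$, using the symmetric model of type $\tau$ with the same $n^-$. Up to a power of $z$,
$$X=\prod_{k\in S}\theta(p^{-n_k^+}t_kz)\quad(\tau=0),\qquad X=\prod_{k\notin S}\theta(p^{-n_k^+-1}t_kz)^{-1}\quad(\tau=1).$$
The involution $\iota$ exchanges the two collisions, and the two colliding poles have opposite residues to leading order. So the residue of $\langle\vartheta\rangle$ along $Y$ is $Z^{\rm sym}\bigl(F(w)-F(\iota w)\bigr)$ with $F=\vartheta X$. On $Y$ the function $F$ does not depend on the free variable $t_r$. By (6.1), applied to the symmetric model, the residue can therefore vanish identically only if $F$ is $\iota$-invariant.

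For a symmetric model $F=\vartheta$ is odd, so it is not invariant. Otherwise, pick an index $k$ occurring in $X$. Then $X$ has a zero or a pole at a point $z_k$ proportional to $1/t_k$, and generically neither at $\iota z_k$. Invariance would force $\vartheta$ to vanish at $\iota z_k$ (if $\tau=0$) or at $z_k$ (if $\tau=1$). But at least two indices occur in $X$, so $t_k$ can be varied on $Y$ without changing $\vartheta$. This contradicts $\vartheta\ne0$. ∎

**Lemma 6.2.** *For a site $(\zeta,r)$ with $\Phi'(\zeta)\ne0$ we have $J\not\equiv0$.*

*Proof.* If $\Phi'(\zeta)>0$ and $\zeta=-\min\alpha$, then $J=-\operatorname{Res}_{1/t_r}I_\zeta\ne0$.

Otherwise $\varphi_\tau$ comes from Lemma 4.1. In its model, lower both $n_r^+$ and $n_r^-$ by one, and mark the objects of the new model by a prime. The new model is symmetric with $D=-4$. It has some $n_k^+<0$: for $\tau=0$ because the entries sum to $-4$, and for $\tau=1$ because $\beta<-\min\alpha$.

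The quotient $\Psi_0/\Psi_0'$ is an $\iota$-invariant product of two theta functions, with zeros at $w$ and $\iota w$. So the polar part of $\psi'=\varphi_\tau\Psi'_0$ agrees with $G'$ except possibly at these two points. By (4.4) and (4.5), the difference is $\iota$-invariant. At $w$ it is the polar part of $(\varphi_\tau+\chi_w)\Psi_0'$.

Now $I_\zeta/\Psi_0'$ is regular and nonzero at $w$. So $J\equiv0$ would make $G'$ the polar part of $\psi'$, and then $\langle\vartheta\rangle\equiv0$ for every $\vartheta$. This contradicts Lemma 6.1 for $\vartheta=z^{-1}\theta(z^2/p^\tau)$. ∎

**Lemma 6.3.** *If a peak $\zeta$ is not a kink, then $J\not\equiv0$.*

*Proof.* Here $\Phi'(\zeta)=0$, and $\zeta$ lies strictly between $\hat a$ and $\hat b$. Use the model $n_r^\pm=\lfloor\alpha_r\pm\zeta\rfloor$, for which $D=\Phi''(\zeta)\neq0$.

If $0<\zeta<\frac12$, then $\Phi''$ takes the opposite sign somewhere on each side of $\zeta$, since $\Phi'(0)=\Phi'(\frac12)=0$. Hence $2\le|S|\le2m+4$. If $\zeta\in\{0,\frac12\}$, the model is symmetric of type $2\zeta$. We have $I_\zeta=\eta\Psi_0$, where $\eta=-1/z$ for $0<\zeta<\frac12$, $\eta=z-1/z$ for $\zeta=0$, and $\eta=p/z-z$ for $\zeta=\frac12$.

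*Case 1: $\hat a<\zeta<\hat b$, so that $D<0$.* Put
$$\vartheta(z)=\sum_{j\in\mathbb Z}\eta(q^jz)\frac{\Psi_0(q^jz)}{\Psi_0(z)}.$$
For $0<\zeta<\frac12$ the terms involve distinct powers of $z$, so $\vartheta\neq0$. For $\zeta\in\{0,\frac12\}$ the same is true because $D\le-4$ by Lemma 3.1(ii), and $\vartheta$ is odd. By (4.3),
$$\sum_{w\in\mathbb C^*}\operatorname{Res}_w\chi_wI_\zeta=\langle\vartheta\rangle.$$
The left side is $J$ if $0<\zeta<\frac12$. It is $2J$ if $\zeta\in\{0,\frac12\}$, by (4.4); for $\zeta=0$ we also use that $\oint_0I_0$ is the sum of the residues inside the unit circle. Since $\zeta<-\min\alpha$, some $n_k^+$ is negative, and Lemma 6.1 applies.

*Case 2: $\hat b<\zeta<\hat a$ and $0<\zeta<\frac12$.* By Proposition 4.2, the function $(\varphi_0-\varphi_1)I_\zeta$ has no poles, and $J$ is its constant term. The function is not identically zero, since for large $N$ the original integral is $\mathcal I=\oint_\zeta(\varphi_0-\varphi_1)I$ and $E^m\not\equiv0$.

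Take $r\in S$ and $s\notin S$. The substitution $(t_r,t_s)\to(qt_r,t_s/q)$ preserves $\varphi_0$ and $\varphi_1$, and multiplies $I_\zeta$ by a nonzero constant times $1/z$. So $J\equiv0$ would force every Laurent coefficient to vanish.

*Case 3: $\zeta=0$ and $\min\alpha>0$.* Then $J=\frac12\oint_0\eta\Psi_0$, and this is holomorphic on all of $\mathcal T$. At $p=1$ we have
$$\Psi_0=z^{-1}\theta(z^2)\prod_r\theta(t_rz^{\pm1})^{\lfloor\alpha_r\rfloor}.$$
Not every index occurs in the product, so the $t_r$ that do occur are free. These functions therefore span all odd theta functions with the given multiplier, whose degree is $D\ge4$. One of those has a nonzero coefficient of $z$, so $J\not\equiv0$.

*Case 4: $\zeta=0$ with $\beta<0$ and $\min\alpha<0$, or $\zeta=\frac12<\hat a$.* Put $\tau=1-2\zeta$. In the first situation $\sigma_+(0)=m$, so $n_k^1=\lfloor\alpha_k\rfloor$. In the second $\sigma_-(\frac12)=-3$, so $n_k^0=\lfloor\alpha_k-\frac12\rfloor$. Let $\psi$ be the function of Lemma 4.1 defining $\varphi_\tau$. Then, respectively,
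$$J=\frac12\oint_0I_0-\oint_0\psi\,\eta\,z^2\prod_k\theta(p^{-n_k^1}t_k/z),\qquad J=\oint_{1/2}\psi\,\eta\,z^{-2}\prod_k\theta(p^{-n_k^0-1}t_kz).$$
The model of $\psi$ has $D=-2$ and some $n_k^+<0$. Construct $r,s,Y,w,Z$ for it as in the proof of Lemma 6.1, and approach a generic point of $Y$ with no pole on the circle of integration.

Then $(p^\nu t_rt_s-1)G$ tends to a polar part supported at $w$ and $\iota w$, with residue $-Z\ne0$ at $w$. Hence $(p^\nu t_rt_s-1)\psi$ tends to a nonzero multiple of $1/\theta(w/z)\theta(w/\iota z)$. Up to a monomial, this denominator cancels the factors $k=r,s$ in the products above. The term $\oint_0I_0$ is regular at this point of $Y$.

So the residue of $J$ along $Y$ is a nonzero multiple of the integral of $\eta$, times a power of $z$, times a product of $2m+4$ theta functions. The parameters of this product are subject only to their product relation. Up to scalars, it therefore runs through all theta functions of degree $2m+4$ with the given multiplier. Any $2m+4\ge4$ consecutive Laurent coefficients of such a function can be prescribed freely. The integral is a nontrivial combination of two coefficients whose indices differ by $2$, so it is not identically zero. ∎

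The remaining sites reduce to these by an iterated limit.

**Lemma 6.4.** *If a dominant peak $\zeta$ is a kink and $\Phi'(\zeta)=0$, then $J\not\equiv0$.*

*Proof.* Choose $v\in\mathbb Z^{2m+6}$ with $\sum_rv_r=0$ and the following two properties.

1. The direction $\alpha+\varepsilon v$ is general for all small $\varepsilon>0$.
2. If $\Phi$ is constant on a segment of $[a,b]$ adjacent to $\zeta$, then on that segment $\sum_{r\in S(\cdot)}v_r$ is positive if the segment lies to the left of $\zeta$, and negative if it lies to the right.

This is possible. By Lemma 3.1(ii) the sets $S(\cdot)$ in condition 2 are nonempty and proper, and the two sides give different sets. So condition 2 defines a nonempty open cone, and by Lemma 3.4 a generic $v$ in it satisfies condition 1.

Since $\Phi$ is $C^1$ and piecewise quadratic in $(\alpha,\zeta)$ jointly, for small $\varepsilon$ and $|\varepsilon y|$ we have
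$$\Phi_{\alpha+\varepsilon v}(\zeta+\varepsilon y)=\Phi_\alpha(\zeta)+\varepsilon\,v\cdot\nabla_\alpha\Phi(\zeta)+\varepsilon^2\tilde\Phi(y),$$
with $\tilde\Phi$ independent of $\varepsilon$. The interval between the points $a$ and $b$ of $\alpha+\varepsilon v$ becomes an interval of values of $y$, possibly unbounded.

If $\alpha+\varepsilon v$ has $a<b$, then $\tilde\Phi$ decreases at least linearly at each unbounded end, by (3.1) and condition 2. By condition 1 it has a unique maximum $y_*$ on this interval. Otherwise $\tilde\Phi$ is strictly convex on the interval, and we let $y_*$ be its minimum. In both cases $\zeta+\varepsilon y_*$ is a peak of $\alpha+\varepsilon v$. It carries a single site, whose function $J_*$ does not depend on the small rational $\varepsilon$. By Lemma 6.2 or Lemma 6.3, $J_*\not\equiv0$.

Replacing $u$ by $q^{Kv}u$ in (1.1) is the same as replacing $\alpha$ by $\alpha+\varepsilon v$ with $\varepsilon=K/N$. Fix a large $K$. The part of (4.6) near $\zeta$ does not depend on the choice of $\varphi_0$, $\varphi_1$ or on the position of the circles near $\zeta$. So we may use there the functions and circles belonging to $\alpha+\varepsilon v$. Letting $N\to\infty$, we obtain $J(q^{Kv}u,x)$ in the form (4.6) for the integrand $I_\zeta$, with $y=j/K$ playing the role of the level of $\xi\approx q^j$.

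Now let $K\to\infty$ through sufficiently divisible integers. Applying (2.1) to the factors of $I_\zeta$ gives
$$I_\zeta(q^{Ky}\xi)\big|_{u\to q^{Kv}u}=q^{-K^2\tilde\Phi(y)}\tilde L_y^K\,\xi^{-K\tilde\Phi'(y)}\bigl(I^{\alpha+\varepsilon v}_{\zeta+\varepsilon y}(\xi)+o(1)\bigr).$$
Here $\tilde L_y$ is a monomial whose exponents are Lipschitz in $y$, and the analogue of (5.4) holds. The terms with $|j-Ky_*|\ge\delta_0K$ are thus bounded by $\exp\bigl(hK^2\tilde\Phi(j/K)+O(K+|j|)\bigr)$. Their sum converges, and it is negligible by the decay of $\tilde\Phi$. The terms near $y_*$ are treated exactly as in Proposition 5.1, with $K$ in place of $N$.

Hence $J(q^{Kv}u,x)$, divided by a monomial, tends to $J_*(u,x)$. So $J\not\equiv0$. ∎

*Proof of Theorem 1.1.* Combine Proposition 5.1 with Lemmas 6.2–6.4. The last assertion is Lemma 3.4. ∎

## 7 The growth and the polytope

*Proof of Theorem 1.2.* The logarithm of the maximum of a holomorphic function over a compact torus is a convex function of the logarithms of the radii.

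Let $\alpha$ be rational. By Theorem 1.1 there is one compact torus in $\mathcal T$ on which $\log\max|E^m|\ge hN^2Q-O(N)$. Given any other torus, the first is the midpoint of it and a third. The upper bound of Proposition 5.1 on the third torus then gives the same lower bound on the given one. Thus $\log\max|E^m|=hN^2Q+O(N)$, uniformly over bounded families of tori.

Every small $\rho$ equals $|xq^N|$ with $N$ admissible and $|x|$ in a fixed compact range. This proves the formula for rational $\alpha$. The functions $\alpha\mapsto h\log\mathcal M_\alpha(\rho)/(\log\rho)^2$ are convex, and they converge on a dense set to the continuous function $Q$. By [6, Theorem 10.8] they converge everywhere, and $Q$ is convex. ∎

*Proof of Theorem 1.3.* If all $\alpha_r\in[0,1]$, then $b=0$ and $Q=\Phi(0)=0$. At $((-\frac12)^2,(\frac12)^{2m+4})$ we have $\Phi\equiv-\frac12$ and $f(-1)=\frac12$, so again $Q=0$. Thus the convex function $Q$ vanishes on an open set and at all vertices of $P^{(m)}$. Hence $Q\ge0$ everywhere, and $Q=0$ on $P^{(m)}$.

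By [2, Proposition 5.7], the polytope is cut out by the permutations of
$$\alpha_0\le1,\qquad\alpha_1\le1+\alpha_0,\qquad\alpha_3\le1+\alpha_0+\alpha_1+\alpha_2,$$
$$(k-2)\alpha_0+\alpha_1+\dots+\alpha_k\ge0\quad(3\le k\le m+3),\qquad\alpha_0\ge-\tfrac12.$$
Suppose $Q$ vanished at a point violating one of these inequalities. By convexity it would vanish on a neighbourhood of each relative interior point of that facet. So it suffices to approach one such point of each facet through points where $Q>0$.

In the list below, $c>0$ is small and fixed, and $\varepsilon\downarrow0$. The entries $y$ are equal and are determined by $\sum_r\alpha_r=m+1$. For $\varepsilon=0$, the point lies on the facet in question and strictly satisfies the inequalities of all other facets. Write $F=\sum_{r<s}f(\alpha_r+\alpha_s)$.

1. For $\alpha=(1+\varepsilon,y,\dots,y)$ we have $b=0$ and $Q=\Phi(0)=\varepsilon^2$.

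2. For $\alpha=(-c,1-c+\varepsilon,y,\dots,y)$ we have $b=c<a=y$ and $\Phi'(c)>0$. So $Q=\Phi(c)=\varepsilon^2/2$.

3. For $\alpha=(-c,-c,-c,1-3c+\varepsilon,y,\dots,y)$ we have $b=c<a=y$. On $[b,a]$,
$$F+\Phi(\zeta)=\tfrac12(\zeta-3c)^2+\tfrac12\max(\zeta-3c+\varepsilon,0)^2,$$
so $Q=\varepsilon^2/4$.

4. Let $\alpha=(-c,z,\dots,z,y,\dots,y)$ with $k$ entries $z=(k-2)c/k-\varepsilon$. Then $a=z<b=c$. We have $F+\Phi(c)=0$ and $\Phi'(c)=-k\varepsilon<0$, so $Q>0$.

5. For $\alpha=(-\frac12-\varepsilon,y,\dots,y)$ we have $a=y<b=\frac12$, and $Q\ge F+\Phi(\frac12)=m\varepsilon^2>0$.

Hence $Q>0$ outside $P^{(m)}$. The last assertion of the theorem follows from Theorem 1.2. ∎

## 8 Remaining questions

We have not sorted the functions (5.7) into classes related by transformation formulas, as is done in [2] for the faces of $P^{(1)}$. For irrational directions we determine only the growth. It would also be interesting to find the analogue of $Q$ for the elliptic Selberg integrals of [3].

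## References

[1] van de Bult F.J., More basic hypergeometric limits of the elliptic hypergeometric beta integral, arXiv:1307.2458.

[2] van de Bult F.J., Rains E.M., Basic hypergeometric functions as limits of elliptic hypergeometric functions, *SIGMA* **5** (2009), 059, arXiv:0902.0621.

[3] van de Bult F.J., Rains E.M., Limits of multivariate elliptic beta integrals and related bilinear forms, arXiv:1110.1460.

[4] Rains E.M., Limits of elliptic hypergeometric integrals, *Ramanujan J.* **18** (2009), 257–306.

[5] Rains E.M., Transformations of elliptic hypergeometric integrals, *Ann. of Math.* **171** (2010), 169–243.

[6] Rockafellar R.T., *Convex analysis*, Princeton University Press, 1970.

[7] Spiridonov V.P., On the elliptic beta function, *Russian Math. Surveys* **56** (2001), 185–186.

[8] Spiridonov V.P., Elliptic hypergeometric terms, arXiv:1003.4491.

[9] Tarasov V., Varchenko A., Geometry of $q$-hypergeometric functions, quantum affine algebras and elliptic quantum groups, *Astérisque* **246** (1997).
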